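\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\operatorname{tr}}

\title[The (log-)epiperimetric inequality in one step]
{The (log-)epiperimetric inequality over smooth cones via a single descent step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the logarithmic epiperimetric inequality of Engelstein,
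Spolaor and Velichkov for multiplicity-one stationary cones with isolated
singularity. The competitor moves the trace along one straight segment, with a
step size that depends only on the cone. There is no gradient flow and no
distinction of cases. The same competitor gives the classical epiperimetric
inequality when the cone is integrable. It also gives the symmetric form of both
inequalities, and the trace only has to be small in the Lipschitz norm.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the (log-)epiperimetric
inequality of Engelstein, Spolaor and Velichkov \cite[Theorem 1.1]{ESV}. We begin
with the definitions needed to state it. Throughout, $\bC\subset\R^{n+k}$ is an
$n$-dimensional stationary cone of multiplicity one whose link
$\Sigma:=\bC\cap\de B_1$ is a smooth, closed, embedded submanifold of the sphere.
To a section $u$ of the normal bundle $\bC^\perp$ over $\bC\cap B_1$ we associate
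the \emph{spherical graph} and the \emph{renormalized volume}
\[
\bG_\bC(u):=\Big\{|x|\,\frac{x+u(x)}{|x+u(x)|}\,:\,x\in\bC,\ 0<|x|<1\Big\},
\qquad
\cA_\bC(u):=\cH^n(\bG_\bC(u))-\cH^n(\bC\cap B_1).
\]
The cone is called \emph{integrable} if, for each one-homogeneous Jacobi field
$\phi$ on $\bC$, there are diffeomorphisms $(\Phi_t)_{|t|<1}$, of class $C^1$ in
$(t,x)$ for $x\neq0$, such that $\Phi_0=\mathrm{Id}$,
$\de_t\Phi_t|_{t=0}=\phi$ on $\bC\setminus\{0\}$, and every $\Phi_t(\bC)$ is a
minimal cone which is smooth away from the origin. For a section $c$ of
$\bC^\perp$ over $\Sigma$ we write
$\|c\|_\Lip:=\|c\|_{L^\infty}+\|\nabla c\|_{L^\infty}$, where $\nabla$ is the
normal connection.

\begin{theorem}[(Log-)epiperimetric inequality]\label{t:epi}
There are $\eps,\delta>0$ and $\gamma\in[0,1)$, depending only on $\bC$, with the
following property. Let $c\in\Lip(\Sigma,\bC^\perp)$ satisfy
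$\|c\|_\Lip\le\delta$, and set $z(r\theta):=r\,c(\theta)$. Then there is a
Lipschitz section $h$ of $\bC^\perp$ over $\bC\cap\overline B_1$ such that $h=c$
on $\Sigma$ and
\begin{equation}\label{e:sym}
\cA_\bC(h)\le\cA_\bC(z)-\eps\,|\cA_\bC(z)|^{1+\gamma}.
\end{equation}
In particular, $h\in H^1(\bC\cap B_1,\bC^\perp)$ and
\begin{equation}\label{e:epi}
\cA_\bC(h)\le\big(1-\eps\,|\cA_\bC(z)|^{\gamma}\big)\,\cA_\bC(z).
\end{equation}
When $\bC$ is integrable, this holds with $\gamma=0$.
\end{theorem}

Epiperimetric inequalities for the area, with $\gamma=0$, go back to Reifenberg
\cite{Re}, Taylor \cite{Ta} and White \cite{Wh}. The logarithmic form first
appeared for the obstacle problem, in the work of Colombo, Spolaor and Velichkov
\cite{CSV1}. The theorem of \cite{ESV} is \eqref{e:epi}, together with the
assertion on integrable cones, for traces that are small in $C^{1,\alpha}$. It is
therefore contained in Theorem \ref{t:epi}. The symmetric form \eqref{e:sym},
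which is stronger when $\cA_\bC(z)<0$, is due to Edelen, Spolaor and Velichkov
\cite{EdSV}. The main application is the uniqueness of smooth multiplicity-one
tangent cones to almost area-minimizing currents, a counterpart of the theorems
of Allard and Almgren \cite{AA} and of Simon \cite{Si}. It is deduced from
\eqref{e:epi} in \cite[Section 3]{ESV}, and we do not repeat that deduction.

In \cite{ESV} the trace is split, after a Lyapunov--Schmidt reduction, into
positive, negative and null modes. The positive modes are damped by a cut-off. The
null modes follow a normalized gradient flow, for a time that depends on the
trace, and the flow is estimated before and after a stopping time. Two cases are
then treated, according to which part of the trace dominates. Gradient flows on
the null modes are also used in the recent proofs for harmonic maps \cite{CP} and
for the Alt--Phillips problem \cite{CT1}. A second known method starts from an
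infinite-dimensional \L ojasiewicz inequality and obtains the competitor from a
parabolic flow; see \cite{CSV2}, \cite{SV} and \cite[Appendix B]{CP}.

Our competitor is
\begin{equation}\label{e:competitor}
h(r\theta):=r\,\big(c(\theta)-\tau\,(1-r)\,\zeta(\theta)\big),
\end{equation}
where $\tau>0$ depends only on $\bC$ and the section $\zeta$ is given by one
formula for all traces. Its volume is estimated by a second-order Taylor
expansion. We rely on linear elliptic theory, the analytic inverse function
theorem and the finite-dimensional \L ojasiewicz inequality, all of which are also
used in \cite{ESV}. We quote no lemma of \cite{ESV} and no infinite-dimensional
\L ojasiewicz inequality.

\begin{remark}
Several ingredients are borrowed, although we prove them below. The slicing
inequality comes from \cite{ESV}. The map $w$ in \eqref{e:w}, and the comparison
of $c$ with $w(Pc)$, come from Simon's proof of his gradient inequality
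\cite{Si}; versions of that inequality in dual norms, which are close to
\eqref{e:descent} and \eqref{e:energy}, can be found in \cite{Ch}. Testing an
indefinite quadratic form against a reflection is a familiar device for linear
problems (see \cite{Ci}). The leading-term argument for integrable cones is that
of Adams and Simon \cite{AS}, also used in \cite{ESV}. For the obstacle problem,
where the blow-ups are known explicitly, a deformation along one fixed direction
is used in \cite{SV}. Our contribution is the observation that the reflection of
$c-w(Pc)$ is a descent direction for all modes at once, and that one step of fixed
size along it is enough.
\end{remark}

\subsection{Idea of the proof of Theorem \ref{t:epi}}
Let $\cA_\Sigma$ be the renormalized area of graphs over $\Sigma$, let $\cM$ be
its Euler--Lagrange operator, $L$ the Jacobi operator, and $P$ the projection onto
$\ker L$. Given the trace $c$, we solve
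\[
\cM(w)=P(c-w)
\]
and put $v:=c-w$. The first variation at $c$ is then, up to a small relative
error,
\[
\cM(w)+Lv=(L+P)v.
\]
The operator $L+P$ is invertible, so in the variable $v$ the null modes behave
like positive ones. Changing the sign of the finitely many negative modes of $v$,
we get a section $\zeta$ with
$\delta\cA_\Sigma(c)[\zeta]\ge\kappa\|v\|_{H^1}^2$. Hence the competitor
\eqref{e:competitor} gains a multiple of $\tau\|v\|_{H^1}^2$, while all errors are
of order $\tau^2\|v\|_{H^1}^2$. Since $w$ ranges in a finite-dimensional analytic
family, the \L ojasiewicz inequality, applied at a single point, gives
$|\cA_\Sigma(c)|^{1+\gamma}\le C\|v\|_{H^1}^2$.

\subsection{Organization of the paper}
Section \ref{s:proof} contains the proof of Theorem \ref{t:epi}. The standard
computation of the variations of the area is carried out in Appendix \ref{a:area}.

\section{The (log-)epiperimetric inequality via deformation along a segment}
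\label{s:proof}

If $n=1$, then $\cA_\bC(z)=0$ and we take $h=z$, so we assume $n\ge2$. Unless
otherwise stated, function spaces consist of sections of $\bC^\perp$ over
$\Sigma$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. We fix the H\"older
exponent $\alpha=\frac12$. The letter $C$ denotes constants that depend only on
$\bC$.

\subsection{Preliminaries}
The graph of a section $u$ over $\Sigma$ and its renormalized area are
\[
\bG_\Sigma(u):=\Big\{\frac{\theta+u(\theta)}{|\theta+u(\theta)|}\,:\,
\theta\in\Sigma\Big\},
\qquad
\cA_\Sigma(u):=\cH^{n-1}(\bG_\Sigma(u))-\cH^{n-1}(\Sigma).
\]
Since $\bC$ is stationary, $\Sigma$ is minimal in the sphere. Let $B_{ij}$ be its
second fundamental form in the sphere, in an orthonormal frame, and let
$(S_u)_{ij}:=B_{ij}\cdot u$. The Jacobi operator and its bilinear form are
\begin{align*}
Lv&:=\nabla^*\nabla v-\sum_{i,j}(B_{ij}\cdot v)B_{ij}-(n-1)v,\\
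Q(v,\zeta)&:=\int_\Sigma\big(\nabla v\cdot\nabla\zeta-S_v\cdot S_\zeta
-(n-1)\,v\cdot\zeta\big).
\end{align*}
The following standard lemma is proved in Appendix \ref{a:area}.

\begin{lemma}[Variations of the area]\label{l:area}
There is $\rho>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $\|u\|_\Lip<\rho$, the map $\theta\mapsto(\theta+u)/|\theta+u|$ is
injective and its Jacobian $J_u$ is at most $2$. On this ball $\cA_\Sigma$ is
smooth and, for all Lipschitz $v,\zeta$,
\begin{equation}\label{e:hessian}
\big|\delta^2\cA_\Sigma(u)[v,\zeta]-Q(v,\zeta)\big|
\le C\,\|u\|_\Lip\,\|v\|_{H^1}\|\zeta\|_{H^1}.
\end{equation}
In particular, if $u$ and $u+v$ both lie in this ball, then
\begin{equation}\label{e:taylor}
\big|\cA_\Sigma(u+v)-\cA_\Sigma(u)-\delta\cA_\Sigma(u)[v]\big|\le C\,\|v\|_{H^1}^2.
\end{equation}
\item[(ii)] On a neighborhood of $0$ in $C^{2,\alpha}$, the functional
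$\cA_\Sigma$ is analytic and
$\delta\cA_\Sigma(u)[\zeta]=\langle\cM(u),\zeta\rangle$ for all Lipschitz $\zeta$.
Here $\cM$ is an analytic map into $C^{0,\alpha}$, with $\cM(0)=0$ and
$D\cM(0)=L$.
\end{itemize}
\end{lemma}

We use three classical results.

\smallskip
\noindent\emph{Linear elliptic theory} (\cite[Chapter III]{LM},
\cite[Appendix]{Be}). The operator $L:C^{2,\alpha}\to C^{0,\alpha}$ is Fredholm of
index zero. There is an orthonormal basis $(\phi_j)$ of $L^2$ made of smooth
sections with $L\phi_j=\lambda_j\phi_j$ and $\lambda_j\to+\infty$. For
$v,\zeta\in H^1$ one has $Q(v,\zeta)=\sum_j\lambda_jv_j\zeta_j$, where
$v_j:=\langle v,\phi_j\rangle$.

\smallskip
\noindent\emph{The analytic inverse function theorem} (\cite[Chapter 4]{BT}). An
analytic map between Banach spaces whose differential at a point is an isomorphism
has an analytic local inverse near that point.

\smallskip
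\noindent\emph{The \L ojasiewicz inequality} (\cite{Lo}). If $A$ is real analytic
near $0\in\R^\ell$ and $A(0)=0$, there are $\gamma\in[0,1)$ and $C_A>0$ such that
\begin{equation}\label{e:loj}
|A(\mu)|^{1+\gamma}\le C_A\,|\nabla A(\mu)|^2\qquad\text{for all $\mu$ near $0$.}
\end{equation}

\subsection{Slicing Lemma}
The next lemma bounds the volume of a graph by the areas of its spherical slices.

\begin{lemma}[Slicing]\label{l:slicing}
Let $g(r,\theta)$ be Lipschitz on $[0,1]\times\Sigma$, and suppose that each
$g(r,\cdot)$ is a section with $\|g(r,\cdot)\|_\Lip<\rho$. Then
\[
\cA_\bC(rg)\le\int_0^1\Big(\cA_\Sigma(g(r,\cdot))
+\|\de_rg(r,\cdot)\|_{L^2}^2\Big)\,r^{n-1}\,dr,
\]
with equality if $g$ does not depend on $r$.
\end{lemma}

\begin{proof}
The graph is parametrized injectively by $rY$, where $Y:=(\theta+g)/|\theta+g|$.
The unit vector $Y$ is orthogonal to its first derivatives. Moreover
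$|\de_rY|\le|\de_rg|$, because $|\theta+g|\ge1$. Since $J_g\le2$, the Jacobian of
$rY$, computed in an orthonormal frame of $\Sigma$, is $r^{n-1}$ times
\[
\big|(Y+r\de_rY)\wedge\de_1Y\wedge\dots\wedge\de_{n-1}Y\big|
\le\sqrt{1+|\de_rg|^2}\;J_g\le J_g+|\de_rg|^2 .
\]
Both inequalities are equalities when $\de_rg=0$. Now integrate and subtract
$\cH^n(\bC\cap B_1)=\cH^{n-1}(\Sigma)/n$.
\end{proof}

\subsection{The descent direction}
Let $K:=\ker L$, with the $L^2$ norm. Let $P$ be the orthogonal projection onto
$K$, and let $R$ be the reflection
\[
Rv:=v-2\sum_{\lambda_j<0}v_j\,\phi_j .
\]
The sum is finite and the $\phi_j$ are smooth, so $R$ is bounded both on $H^1$ and
on $\Lip$. We have
$\|v\|_{H^1}^2\le Q(v,v)+C\|v\|_{L^2}^2=\sum_j(\lambda_j+C)v_j^2$, and the nonzero
eigenvalues are bounded away from $0$. Hence there is $\kappa>0$ such that
\begin{equation}\label{e:coercive}
Q(v,Rv)+\langle Pv,Rv\rangle
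=\sum_{\lambda_j\ne0}|\lambda_j|\,v_j^2+\sum_{\lambda_j=0}v_j^2
\ge2\kappa\,\|v\|_{H^1}^2\qquad\text{for all }v\in H^1 .
\end{equation}

The operator $L+P:C^{2,\alpha}\to C^{0,\alpha}$ is injective and has index zero,
so it is an isomorphism. Thus $\cM+P$ has an analytic inverse near $0$.
Restricting it to a small ball $U\subset K$ centered at $0$, we obtain an analytic
map $w:U\to C^{2,\alpha}$, with bounded differential, such that
\begin{equation}\label{e:w}
w(0)=0\qquad\text{and}\qquad\cM(w(\mu))+Pw(\mu)=\mu\quad\text{for all }\mu\in U.
\end{equation}
The function $A(\mu):=\cA_\Sigma(w(\mu))$ is analytic on $U$, and $A(0)=0$. (If
$K=\{0\}$, then $w$, $A$ and $\nabla A$ are all zero.)

\begin{lemma}[Descent direction]\label{l:descent}
Let $\|c\|_\Lip$ be sufficiently small, depending only on $\bC$, and set
$v:=c-w(Pc)$. Then $\|v\|_\Lip\le C\|c\|_\Lip$ and
\begin{gather}
\delta\cA_\Sigma(c)[Rv]\ge\kappa\,\|v\|_{H^1}^2,\label{e:descent}\\
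|\cA_\Sigma(c)-A(Pc)|+|\nabla A(Pc)|^2\le C\,\|v\|_{H^1}^2.\label{e:compare}
\end{gather}
\end{lemma}

\begin{proof}
Write $w=w(Pc)$. We have $\|w\|_\Lip\le C\|Pc\|_{L^2}\le C\|c\|_\Lip$, which gives
the bound on $\|v\|_\Lip$. Equation \eqref{e:w} with $\mu=Pc$ reads
\begin{equation}\label{e:key}
\cM(w)=Pv .
\end{equation}
Using \eqref{e:key} and \eqref{e:hessian}, we find
\begin{align*}
\delta\cA_\Sigma(c)[Rv]
&=\delta\cA_\Sigma(w)[Rv]+\int_0^1\delta^2\cA_\Sigma(w+tv)[v,Rv]\,dt\\
&\ge\langle Pv,Rv\rangle+Q(v,Rv)-C\,\|c\|_\Lip\,\|v\|_{H^1}^2 .
\end{align*}
By \eqref{e:coercive}, this proves \eqref{e:descent} as soon as
$C\|c\|_\Lip\le\kappa$. Next, \eqref{e:taylor} and \eqref{e:key} give
\[
|\cA_\Sigma(c)-\cA_\Sigma(w)|\le\langle Pv,v\rangle+C\|v\|_{H^1}^2
\le C\|v\|_{H^1}^2 .
\]
Finally, the chain rule and \eqref{e:key} give
$\langle\nabla A(Pc),\eta\rangle=\langle Pv,Dw(Pc)\eta\rangle$ for all $\eta\in K$.
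Hence $|\nabla A(Pc)|\le C\|v\|_{L^2}$, and \eqref{e:compare} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:epi}}\label{ss:proof}
Let $\gamma\in[0,1)$ be any exponent for which $A$ satisfies \eqref{e:loj}. Given
$c$ with $\|c\|_\Lip\le\delta$, set
\[
v:=c-w(Pc)\qquad\text{and}\qquad\zeta:=Rv .
\]
We take $\delta$ so small that Lemma \ref{l:descent} applies, that \eqref{e:loj}
holds at $\mu=Pc$, that $\|v\|_{H^1}\le1$, and that
$\|c\|_\Lip+\|\zeta\|_\Lip<\rho$. By \eqref{e:loj} and \eqref{e:compare},
\begin{equation}\label{e:energy}
|\cA_\Sigma(c)|^{1+\gamma}
\le2\,|A(Pc)|^{1+\gamma}+2\,|\cA_\Sigma(c)-A(Pc)|^{1+\gamma}
\le C\,\|v\|_{H^1}^2 .
\end{equation}
Since $\|\zeta\|_{H^1}\le C\|v\|_{H^1}$, the estimates \eqref{e:taylor} and
\eqref{e:descent} give
\[
\cA_\Sigma(c-t\zeta)-\cA_\Sigma(c)\le(-\kappa t+Ct^2)\,\|v\|_{H^1}^2
\qquad\text{for all }t\in[0,1].
\]
For $\tau\in(0,1]$, define $h$ by \eqref{e:competitor}. It is Lipschitz and equals
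$c$ on $\Sigma$. Applying Lemma \ref{l:slicing} to $h$, and its equality case to
$z$, we get
\begin{align*}
\cA_\bC(h)-\cA_\bC(z)
&\le\int_0^1\Big(\cA_\Sigma\big(c-\tau(1-r)\zeta\big)-\cA_\Sigma(c)
+\tau^2\|\zeta\|_{L^2}^2\Big)\,r^{n-1}\,dr\\
&\le\Big(-\frac{\kappa\,\tau}{n(n+1)}+C\tau^2\Big)\|v\|_{H^1}^2 .
\end{align*}
We fix $\tau$, depending only on $\bC$, so that the last bracket is negative.
Since $\cA_\bC(z)=\cA_\Sigma(c)/n$, inequality \eqref{e:sym} now follows from
\eqref{e:energy}. It implies \eqref{e:epi} because $|a|^{1+\gamma}\ge|a|^\gamma a$
for every real $a$.

If $\bC$ is integrable, then $A$ vanishes near $0$ by Lemma \ref{l:integrable}
below. In that case \eqref{e:loj} holds with $\gamma=0$, and so does the theorem.
\qed

\subsection{The integrability case}
It remains to prove the following fact.

\begin{lemma}[Vanishing of the reduced area]\label{l:integrable}
If $\bC$ is integrable, then $A\equiv0$ near $0$.
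\end{lemma}

\begin{proof}
We first express integrability in terms of graphs: for every $\phi\in K$ there are
$C^1$ sections $u_t$, defined for small $t>0$, such that
\begin{equation}\label{e:int}
\delta\cA_\Sigma(u_t)=0,\qquad\lim_{t\to0}\|u_t\|_\Lip=0,\qquad
\lim_{t\to0}\|u_t/t-\phi\|_{L^2}=0 .
\end{equation}
Indeed, $r\phi(\theta)$ is a one-homogeneous Jacobi field on $\bC$; let $\Phi_t$
be the corresponding family. The maps $\psi_t:=\Phi_t/|\Phi_t|:\Sigma\to\de B_1$
converge in $C^1$ to the inclusion, and
$\psi_t(\theta)=\theta+t\phi(\theta)+o(t)$ uniformly. In a tubular neighborhood of
$\Sigma$ we can write $\psi_t=(\beta_t+y_t)/|\beta_t+y_t|$, with
$\beta_t(\theta)\in\Sigma$ and $y_t(\theta)$ normal to $\bC$ at $\beta_t(\theta)$.
Then $\beta_t\to\mathrm{Id}$ and $y_t\to0$ in $C^1$, while $y_t/t\to\phi$
uniformly. For small $t$ the map $\beta_t$ is a diffeomorphism of $\Sigma$, and
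$u_t:=y_t\circ\beta_t^{-1}$ satisfies the two limits in \eqref{e:int}. Its graph
$\psi_t(\Sigma)$ is a closed $(n-1)$-manifold contained in the link of
$\Phi_t(\bC)$, so it is a union of components of that link. It is therefore
minimal in the sphere, and $\delta\cA_\Sigma(u_t)=0$.

Now apply Lemma \ref{l:descent} with $c=u_t$. By \eqref{e:descent} we have $v=0$,
and then $\nabla A(Pu_t)=0$ by \eqref{e:compare}. Suppose that $A$ does not vanish
identically near $0$. Let $A_p$ be the first nonzero homogeneous term of its Taylor
series, of degree $p\ge1$. Since $Pu_t/t\to\phi$,
\[
0=\lim_{t\to0}t^{1-p}\,\nabla A(Pu_t)=\nabla A_p(\phi).
\]
As $\phi\in K$ is arbitrary, $A_p\equiv0$, which is a contradiction.
\end{proof}

\begin{remark}
If we only assume $A\le0$ near $0$, then \eqref{e:compare} gives
$\cA_\Sigma(c)\le C\|v\|_{H^1}^2$. Using this in place of \eqref{e:energy}, we see
that the same competitor satisfies \eqref{e:epi} with $\gamma=0$. This sign
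condition on the reduced area was introduced, under the name of sub-integrability,
by Carducci and Tortone \cite{CT1,CT2}.
\end{remark}

\appendix

\section{Variations of the area functional}\label{a:area}

\begin{proof}[Proof of Lemma \ref{l:area}]
By the tubular neighborhood theorem, $(\theta,y)\mapsto(\theta+y)/|\theta+y|$ is a
diffeomorphism from a neighborhood of the zero section of $\bC^\perp|_\Sigma$ onto
a neighborhood of $\Sigma$ in the sphere. This gives the injectivity in (i).

Let $\cD u:=(u,S_u,\nabla u)$. This is a linear first-order operator with smooth
coefficients. In an orthonormal frame $(e_i)$ of $\Sigma$ we have
$\de_i(\theta+u)=(I-S_u)e_i+\nabla_iu$, and $|\theta+u|^2=1+|u|^2$. Computing the
Gram matrix of the derivatives of $(\theta+u)/|\theta+u|$, we find
$J_u=J(\cD u)$, where
\[
J(y,S,p):=\det{}^{1/2}\left(\frac{((I-S)^2)_{ij}+p_i\cdot p_j}{1+|y|^2}
-\frac{(y\cdot p_i)(y\cdot p_j)}{(1+|y|^2)^2}\right).
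\]
In orthonormal tangent and normal frames, $J$ is one fixed function of the
components of $(y,S,p)$, independent of the point and of the frames. It is
analytic near the origin. From
\[
\det{}^{1/2}(I+E)=1+\tfrac12\tr E+\tfrac18(\tr E)^2-\tfrac14\tr(E^2)+O(|E|^3)
\]
we obtain
\[
J=1-\tr S+\tfrac12\big(|p|^2-|S|^2+(\tr S)^2-(n-1)|y|^2\big)
+O\big(|(y,S,p)|^3\big).
\]
If $\rho$ is small and $\|u\|_\Lip<\rho$, then $\cD u$ takes values in a closed
ball on which $J$ is analytic and $J\le2$. By the area formula,
$\cA_\Sigma(u)=\int_\Sigma(J(\cD u)-1)$. Hence $\cA_\Sigma$ is smooth, and
\[
\delta\cA_\Sigma(u)[\zeta]=\int_\Sigma J'(\cD u)\cdot\cD\zeta,
\qquad
\delta^2\cA_\Sigma(u)[v,\zeta]=\int_\Sigma J''(\cD u)[\cD v,\cD\zeta].
\]
Minimality of $\Sigma$ means that $\tr S_u=0$ for all $u$. The expansion of $J$
therefore gives $\delta\cA_\Sigma(0)=0$ and $\delta^2\cA_\Sigma(0)=Q$. Now
\eqref{e:hessian} follows from the pointwise bound
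$|J''(\cD u)-J''(0)|\le C\|u\|_\Lip$. Since $Q$ is bounded on $H^1$, Taylor's
formula then gives \eqref{e:taylor}.

For (ii), an integration by parts gives $\cM(u)=\cD^*\big(J'(\cD u)\big)$, where
$\cD^*$ is the formal adjoint of $\cD$. The operators
$\cD:C^{2,\alpha}\to C^{1,\alpha}$ and $\cD^*:C^{1,\alpha}\to C^{0,\alpha}$, acting
between sections of the relevant bundles, are linear and bounded. Cover $\Sigma$
by finitely many closed coordinate balls carrying smooth orthonormal frames. On
each of them the $C^{1,\alpha}$ functions form a Banach algebra. So the power
series of $J(\xi)$ and $J'(\xi)$ converge absolutely and uniformly in
$C^{1,\alpha}$ when $\xi$ ranges in a small ball of $C^{1,\alpha}$. It follows
that $\cA_\Sigma$ and $\cM$ are analytic near $0$. Finally,
$\delta\cA_\Sigma(0)=0$ and $\delta^2\cA_\Sigma(0)=Q$ give $\cM(0)=0$ and
$D\cM(0)=L$.
\end{proof}

\end{document}
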